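\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\title{A counterexample and a threshold for the directed Nine Dragon Tree Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao and Yang conjectured that every digraph of maximum in-degree at most $k+1$ and fractional arboricity at most $k+\frac{d-k}{d+1}$ decomposes into $k+1$ branchings, one of which has maximum out-degree at most $d$. They proved this for $d\le k$. We disprove the conjecture for all $k$ and $d$ with $d>k+1+\frac1k$, and we determine the threshold that takes its place. If the fractional arboricity is allowed to exceed $k+\frac1{k+1}$, by however small an amount, then the out-degree cannot be bounded at all. If it is at most $k+\frac1{k+1}-\frac1d$, then out-degree $d$ can be achieved.
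For the lower bound on the threshold, following an idea of H\"orsch and Szigeti, we treat the strongly connected components separately from the arcs between them. This also shows that the conjecture holds for all $k$ and $d$ when every strongly connected component has fractional arboricity at most $k$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the decomposition of digraphs into branchings, one of which is required to have small out-degrees. We begin with an informal account. Precise definitions are given in Section \ref{defi}.

In 1964, Nash-Williams \cite{nw} proved that a graph decomposes into $k$ forests exactly when its fractional arboricity is at most $k$. If the fractional arboricity is only slightly larger than $k$, then $k+1$ forests are needed, but one expects that the last of them can be chosen to be sparse. Montassier, Ossona de Mendez, Raspaud and Zhu \cite{morz} made this precise in their Nine Dragon Tree Conjecture, which was proved by Jiang and Yang \cite{jy}. In particular, whenever the fractional arboricity is bounded away from $k+1$, one of the $k+1$ forests can be given bounded maximum degree.

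In digraphs, branchings take the place of forests. The counterpart of the theorem of Nash-Williams is due to Frank \cite{f} and is closely related to Edmonds' theorem on packing arborescences \cite{e}. Gao and Yang \cite{gy} conjectured a counterpart of the theorem of Jiang and Yang, in which the out-degrees of the last branching are at most $d$. They showed by acyclic examples that their bound on the fractional arboricity could not be increased. They proved the conjecture for $d\le k$, where the fractional arboricity is at most $k$, and they proved for all $d$ a variant in which the branchings may contain directed cycles. To our knowledge, no case with $d>k$ has been decided before.

We refute this conjecture. It fails for $k\ge2$ and $d\ge k+2$, and for $k=1$ and $d\ge4$. The failure is not a matter of constants. As soon as the fractional arboricity may exceed $k+\frac1{k+1}$, the out-degrees can be forced to be arbitrarily large. We then show that this value is the true threshold: if the fractional arboricity is bounded away from it from below, then the out-degrees of one branching can be bounded. So the threshold is $k+1$ for graphs and $k+\frac1{k+1}$ for digraphs.

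Our positive results use part of the technique by which H\"orsch and Szigeti \cite{hs} derived the theorem of Kamiyama, Katoh and Takizawa \cite{kkt} from that of Edmonds. They split off a strongly connected component that no arc leaves, solve it separately and merge the solutions. Every arc entering the component is represented by a new vertex, which receives a bundle of return arcs from the component. We use the first ingredient. Splitting off components shows that the arcs between components impose only degree conditions on the first $k$ branchings. This leads to a proof of the conjecture for digraphs with sparse components. The counterexample is obtained by closing up a family of in-trees with bundles of return arcs, which resemble theirs.

For the positive results, we combine this reduction with a local search that minimizes a sequence lexicographically. Searches of this kind go back to the legal orders of Jiang and Yang \cite{jy}, see also Fan, Li, Song and Yang \cite{flsy}, and to the alternating trees of Haxell \cite{h}.

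Section \ref{defi} fixes the terminology. Section \ref{res} states the earlier results and the new ones. The proofs are in Section \ref{proofs}, and Section \ref{rem} lists the cases that we leave undecided.

\section{Definitions}\label{defi}

All graphs and digraphs are finite and have no loops. Parallel edges and arcs are allowed. Throughout, {\boldmath$k$} and {\boldmath$d$} are positive integers.

\subsection{Directed graphs}

Let $D=(V,A)$ be a digraph. We call $D$ an {\it oriented graph} if any two vertices are joined by at most one arc. For $F\subseteq A$ and $v\in V$, the numbers of arcs of $F$ entering and leaving $v$ are {\boldmath$d^-_F(v)$} and {\boldmath$d^+_F(v)$}. Their maxima over all $v\in V$ are {\boldmath$\Delta^-(F)$} and {\boldmath$\Delta^+(F)$}. We write {\boldmath$V(F)$} for the set of ends of the arcs of $F$. For $X\subseteq V$, we write {\boldmath$i_F(X)$} for the number of arcs of $F$ with both ends in $X$, and {\boldmath$U^F_X$} for the set of vertices that can be reached from $X$ along arcs of $F$. In particular, $X\subseteq U^F_X$.

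The {\it fractional arboricity} of $D$ is
\[
\mbox{\boldmath$\gamma(D)$}=\max\Big\{\frac{i_A(X)}{|X|-1}:X\subseteq V,\ |X|\ge2\Big\},
\]
with $\gamma(D)=0$ if $|V|=1$. The same definition applies to undirected graphs. We write {\boldmath$\gamma_s(D)$} for the largest fractional arboricity of a strongly connected component of $D$, and {\boldmath$A_0$} for the set of arcs whose two ends lie in the same strongly connected component.

A set $R\subseteq A$ is a {\it pseudo-branching} if $\Delta^-(R)\le1$. It is a {\it branching} if, in addition, it contains no directed cycle. If $uv$ is an arc of a branching, then $u$ is the {\it parent} of $v$ and $v$ is a {\it child} of $u$.

A {\it $(k,d)$-decomposition} of $D$ is a partition of $A$ into possibly empty branchings $B_1,\ldots,B_{k+1}$ with $\Delta^+(B_{k+1})\le d$. In a {\it weak $(k,d)$-decomposition}, $B_{k+1}$ is only required to be a pseudo-branching.

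\subsection{Sparse arc sets}

A set $F\subseteq A$ is {\it $k$-sparse} if $i_F(X)\le k(|X|-1)$ for all nonempty $X\subseteq V$. The $k$-sparse subsets of $A_0$ are the independent sets of a matroid {\boldmath$\mathcal M$} on $A_0$, namely the union of $k$ copies of the graphic matroid \cite{nw,book}. For a $k$-sparse set $F$, a nonempty set $X\subseteq V$ is {\it $F$-tight} if $i_F(X)=k(|X|-1)$. We need two standard facts.
\begin{enumerate}[(S1)]
\item A circuit $Z$ of $\mathcal M$ is connected and has $k(|V(Z)|-1)+1$ arcs. Every vertex of $V(Z)$ is incident to at least $k+1$ of them.
\item The union of two intersecting $F$-tight sets is $F$-tight.
\end{enumerate}
The first holds because $Z$ is not $k$-sparse while all its proper subsets are. The second follows from the supermodularity of $i_F$.

\section{Results}\label{res}

We first recall the theorems behind the conjecture and then state our contributions.

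\subsection{Decompositions into branchings and forests}

Frank characterized the digraphs that decompose into $k$ branchings.

\begin{theorem}[\cite{f}]\label{frank}
The arc set $A$ of a digraph can be partitioned into $k$ branchings if and only if $\Delta^-(A)\le k$ and $A$ is $k$-sparse.
\end{theorem}

For undirected graphs, the corresponding theorem of Nash-Williams is refined by the Nine Dragon Tree Theorem.

\begin{theorem}[\cite{jy}]\label{ndt}
The edge set of every graph $G$ with $\gamma(G)\le k+\frac{d}{k+d+1}$ can be partitioned into $k+1$ forests, one of which has maximum degree at most $d$.
\end{theorem}

\subsection{The conjecture of Gao and Yang}

Gao and Yang proposed to refine Theorem \ref{frank} in the same way.

\begin{conjecture}[\cite{gy}]\label{conj}
Every digraph $D=(V,A)$ with $\Delta^-(A)\le k+1$ and $\gamma(D)\le k+\frac{d-k}{d+1}$ has a $(k,d)$-decomposition.
\end{conjecture}

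They supported it with the following two results.

\begin{theorem}[\cite{gy}]\label{gysmall}
Conjecture \ref{conj} holds for $d\le k$.
\end{theorem}

\begin{theorem}[\cite{gy}]\label{gypseudo}
Let $D=(V,A)$ be a digraph with $\Delta^-(A)\le k+1$ and $i_A(X)\le(k+\frac{d-k}{d+1})|X|$ for all $X\subseteq V$. Then $A$ can be partitioned into $k+1$ pseudo-branchings, one of which has maximum out-degree at most $d$.
\end{theorem}

\subsection{New results}

Our first result says that a counterexample needs a dense strongly connected component. It contains Theorem \ref{gysmall}. It also covers all acyclic digraphs, so by the examples in \cite{gy} its bound on $\gamma(D)$ is best possible.

\begin{theorem}\label{sparsecomp}
Conjecture \ref{conj} holds for all $k$ and $d$ and all digraphs $D$ with $\gamma_s(D)\le k$.
\end{theorem}

For strongly connected digraphs the situation is very different.

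\begin{theorem}\label{counter}
For all $k$, $d$ and every real $\eta>0$, there is a strongly connected oriented graph $D=(V,A)$ with $\Delta^-(A)=k+1$ and $\gamma(D)\le k+\frac1{k+1}+\eta$ that has no weak $(k,d)$-decomposition.
\end{theorem}

The inequality $\frac{d-k}{d+1}>\frac1{k+1}$ is equivalent to $d>k+1+\frac1k$. Since every $(k,d)$-decomposition is a weak one, we obtain the following.

\begin{corollary}\label{false}
Conjecture \ref{conj} is false for all $k$ and $d$ with $d>k+1+\frac1k$, even for oriented graphs.
\end{corollary}

The next theorem shows that the constant $\frac1{k+1}$ in Theorem \ref{counter} cannot be lowered.

\begin{theorem}\label{positive}
Let $\beta,\varepsilon\ge0$ be reals with
\begin{equation}\label{cond}
\beta+k\varepsilon+\frac{k+1}{d}\le1.
\end{equation}
Then every digraph $D=(V,A)$ with $\Delta^-(A)\le k+1$, $\gamma(D)\le k+\beta$ and $\gamma_s(D)\le k+\varepsilon$ has a $(k,d)$-decomposition.
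\end{theorem}

Let {\boldmath$\gamma^*(k,d)$} be the supremum of the reals $g$ such that every digraph with maximum in-degree at most $k+1$ and fractional arboricity at most $g$ has a $(k,d)$-decomposition. Conjecture \ref{conj} would imply that $\gamma^*(k,d)$ tends to $k+1$ as $d$ grows. Theorem \ref{counter}, together with Theorem \ref{positive} for $\beta=\varepsilon=\frac1{k+1}-\frac1d$, gives the actual limit.

\begin{corollary}\label{threshold}
For all $d\ge k+1$, we have
\[
k+\frac1{k+1}-\frac1d\ \le\ \gamma^*(k,d)\ \le\ k+\frac1{k+1}.
\]
\end{corollary}

Our last result concerns the value $d=k+1$, which Corollary \ref{false} does not cover.

\begin{theorem}\label{weak}
Every digraph $D=(V,A)$ with $\Delta^-(A)\le k+1$ and $\gamma(D)\le k+\frac1{k+2}$ has a weak $(k,k+1)$-decomposition.
\end{theorem}

Hence, for $k\ge2$, the version of Conjecture \ref{conj} for weak decompositions is true if and only if $d\le k+1$.

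\section{Proofs}\label{proofs}

We start with the counterexample. Then we give the reduction to strongly connected components and use it for the positive results.

\subsection{Proof of Theorem \ref{counter}}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix an integer {\boldmath$h$} $\ge1/\eta$ and let {\boldmath$L$} $=kd+1$. A {\it block} is a complete $(k+1)$-ary tree of depth $h$ in which every arc is directed towards the root. We call its root the {\it top}, its $(k+1)^h$ leaves {\it bottom vertices}, and all vertices that are not leaves {\it inner vertices}. The arcs of a block are {\it block arcs}.

The digraph {\boldmath$D$} $=(V,A)$ consists of a set {\boldmath$Y$} $=\{y_1,\ldots,y_k\}$ and of disjoint blocks, which are arranged in layers $1,\ldots,L+1$ as follows.
\begin{itemize}
\item For every $y\in Y$, layer $1$ contains $k+1$ blocks, and there is a {\it linking arc} from the top of each of them to $y$.
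\item For $j=1,\ldots,L$ and every bottom vertex $x$ of layer $j$, layer $j+1$ contains one block, and there is a {\it linking arc} from its top to $x$.
\item For every $y\in Y$ and every bottom vertex $x$ of any layer, there is a {\it return arc} $yx$.
\end{itemize}
Then $D$ is a strongly connected oriented graph. Exactly one arc leaves each vertex of $V-Y$, and $D-Y$ is a forest. The bottom vertices of layer $L+1$ have in-degree $k$, and all other vertices have in-degree $k+1$.

\begin{claim}\label{nodec}
$D$ has no weak $(k,d)$-decomposition.
\end{claim}

\begin{proof}
Suppose that $B_1,\ldots,B_{k+1}$ is one. Every vertex of in-degree $k+1$ is entered by exactly one arc of each $B_i$. Follow the arcs of $B_1$ backwards from $y_1$. As $B_1$ has no directed cycle, we arrive at a vertex that no arc of $B_1$ enters, so at a bottom vertex $x$ of layer $L+1$. Hence $B_1$ contains the unique directed path from $x$ to $Y$ whose interior avoids $Y$. For each $j=1,\ldots,L$, this path enters a bottom vertex $x_j$ of layer $j$ through a linking arc. The arc of $B_{k+1}$ entering $x_j$ is therefore a return arc. So at least $L=kd+1$ arcs of $B_{k+1}$ have their tail in $Y$, and $\Delta^+(B_{k+1})>d$, a contradiction.
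\end{proof}

\begin{claim}\label{density}
$\gamma(D)\le k+\frac1{k+1}+\frac1{h+1}$.
\end{claim}

\begin{proof}
Let {\boldmath$X$} attain the maximum in the definition of $\gamma(D)$. We may suppose that $\gamma(D)>k$. Then $|X|\ge3$, because $D$ is an oriented graph, and $X$ meets $Y$, because $D-Y$ is a forest. Every vertex of $X$ is incident to at least $k+1\ge2$ arcs inside $X$, since otherwise deleting it would increase the ratio. Let {\boldmath$n$} $=|X-Y|\le|X|-1$.

We first count linking arcs. An inner vertex in $X$ has only one leaving arc, so it has an in-neighbour in $X$. Hence, if $X$ contains the top of a block, then it contains at least $h+1$ vertices of that block. So at most $\frac n{h+1}$ linking arcs lie inside $X$.

The block arcs inside $X$ form a forest on $X-Y$. If it has {\boldmath$p$} components, then it has $n-p$ arcs. All of them enter inner vertices, so $X$ contains at least $\frac{n-p}{k+1}$ inner vertices and at most $\frac{kn+p}{k+1}$ bottom vertices. Each bottom vertex is entered by $k$ return arcs. Altogether,
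\[
i_A(X)\le\frac n{h+1}+(n-p)+k\cdot\frac{kn+p}{k+1}\le\Big(\frac1{h+1}+1+\frac{k^2}{k+1}\Big)n .
\]
Since $1+\frac{k^2}{k+1}=k+\frac1{k+1}$ and $n\le|X|-1$, the claim follows.
\end{proof}

As $\frac1{h+1}<\eta$, Claims \ref{nodec} and \ref{density} prove the theorem.
\end{proof}

The proof of Claim \ref{nodec} uses acyclicity only for $B_1$. So requiring a single one of the first $k$ classes in Theorem \ref{gypseudo} to be a branching already makes that theorem false for large $d$.

\subsection{Reduction to strongly connected components}

The following lemma is proved by the induction of \cite{hs}.

\begin{lemma}\label{glue}
Let $D=(V,A)$ be a digraph and $F\subseteq A$. If $\Delta^-(F)\le k$ and $F\cap A_0$ is $k$-sparse, then $F$ can be partitioned into $k$ branchings.
\end{lemma}

\begin{proof}
We use induction on the number of strongly connected components. If there is only one, then we apply Theorem \ref{frank}. Otherwise, let $K$ be the vertex set of a component that no arc leaves. By induction, the arcs of $F$ in $D-K$ can be partitioned into $k$ branchings. By Theorem \ref{frank}, so can the arcs of $F$ inside $K$. Unite the $i$-th branchings of the two partitions for $i=1,\ldots,k$. For each $v\in K$, put the arcs of $F$ from $V-K$ to $v$ into distinct classes that do not yet enter $v$. This is possible as $d^-_F(v)\le k$. Every directed cycle of $D$ lies inside $K$ or inside $V-K$, so all classes are branchings.
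\end{proof}

\subsection{Proof of Theorems \ref{sparsecomp} and \ref{positive}}

The two proofs share their setup. Throughout this subsection, {\boldmath$D$} $=(V,A)$ is a digraph with $\Delta^-(A)\le k+1$ and $\gamma(D)\le k+1$ that has no $(k,d)$-decomposition. We will construct a set of vertices that induces too many arcs.

Let {\boldmath$V^+$} be the set of vertices of in-degree $k+1$. A pair $(R,C)$ of arc sets is {\it admissible} if
\begin{enumerate}[({A}1)]
\item $R$ is a branching and $C\subseteq R\cap A_0$,
\item $A_0-C$ is a basis of $\mathcal M$,
\item every vertex of $V^+$ is entered by an arc of $R$, and every arc of $R-C$ enters a vertex of $V^+$.
\end{enumerate}
So the arcs of $C$ are there to restore sparsity inside the components, and the arcs of $R-C$ only serve to reduce in-degrees. The {\it excess} of $(R,C)$ is $\sum_{v\in V}\max\{0,d^+_R(v)-d\}$.

\begin{lemma}\label{exist}
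There is an admissible pair, and every admissible pair has positive excess.
\end{lemma}

\begin{proof}
By Theorem \ref{frank}, $A$ can be partitioned into $k+1$ branchings. Let $B$ be one of them. Then $B$ enters every vertex of $V^+$, and $A_0-B$ is $k$-sparse. Extend $A_0-B$ to a basis $A_0-C$ of $\mathcal M$. Let $R$ consist of $C$ and of the arcs of $B$ that enter a vertex of $V^+$. Then $(R,C)$ is admissible.

For any admissible pair $(R,C)$, the set $A-R$ satisfies the hypotheses of Lemma \ref{glue}. Since $D$ has no $(k,d)$-decomposition, we get $\Delta^+(R)>d$.
\end{proof}

Let $(R,C)$ be admissible. Parents and children will always refer to $R$. A vertex $v$ is {\it full} if $d^+_R(v)\ge d$. It is {\it pinned} if an arc of $C$ enters it, and {\it movable} if an arc of $R-C$ enters it. Note that movable vertices belong to $V^+$. For $e\in C$, let {\boldmath$Z_e$} be the unique circuit of $\mathcal M$ in $(A_0-C)+e$.

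A {\it chain} of $(R,C)$ is a sequence $G_0,\ldots,G_m$ of vertex sets with the following properties, where {\boldmath$H_i$} $=U^R_{G_0\cup\cdots\cup G_i}$ and $H_{-1}=\emptyset$. The set $G_0$ consists of one vertex $y$ with $d^+_R(y)>d$, and each $G_i$ with $i\ge1$ is of one of two types:
\begin{enumerate}[(a)]
\item $G_i=\{z\}$, where $z\notin H_{i-1}$ and $z$ is an in-neighbour in $D$ of a movable vertex whose parent is in $H_{i-1}$;
\item $G_i=V(Z_{e_i})$, where {\boldmath$e_i$} is an arc of $C$ whose head is in $H_{i-1}$, and $G_i\not\subseteq H_{i-1}$.
\end{enumerate}
No arc of $R$ leaves any $H_i$, and the sets $H_i$ are strictly increasing. So every chain can be extended to a {\it complete} chain, that is, one to which no further set can be appended. The {\it signature} of a chain is the sequence $(r_0,c_0,r_1,c_1,\ldots,r_m,c_m,0,0,\ldots)$, where {\boldmath$r_i$} is the number of arcs of $R$ with tail in $H_i$ and {\boldmath$c_i$} is the number of arcs of $C$ with head in $H_i$.

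Among all admissible pairs of minimum excess and all their complete chains, we fix a pair {\boldmath$(R,C)$} and a chain {\boldmath$G_0,\ldots,G_m$} whose signature is lexicographically smallest. Let {\boldmath$H$} $=H_m$. The {\it level} of a vertex $v\in H$ is the smallest $i$ with $v\in H_i$. We call a vertex of level $i$ {\it initial} if it has no parent in $H_i$. An initial vertex of level $i$ belongs to $G_i$.

The extremal choice is used only through the next lemma.

\begin{lemma}\label{improve}
There are no admissible pair $(R',C')$ and index $i\in\{0,\ldots,m\}$ such that
\begin{enumerate}[(i)]
\item $d^+_{R'}(v)\le\max\{d,d^+_R(v)\}$ for all $v\in V$,
\item no arc of $R'-R$ has its tail in $H_i$, and no arc of $C'-C$ has its head in $H_i$,
\item no arc of $R-R'$ has its tail in $H_{i-1}$, and no arc of $C-C'$ has its head in $H_{i-1}$,
\item some arc of $R-R'$ has its tail in $H_i$, or some arc of $C-C'$ has its head in $H_i$.
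\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that they exist. By (i), no vertex contributes more to the excess of $(R',C')$ than to that of $(R,C)$. By minimality, all contributions are unchanged. So $(R',C')$ has minimum excess, and $d^+_{R'}(y)>d$.

Let $H'_l=U^{R'}_{G_0\cup\cdots\cup G_l}$. By (ii) and (iii), $R$ and $R'$ have the same arcs with tail in $H_{i-1}$, and $C$ and $C'$ have the same arcs with head in $H_{i-1}$. Hence $H'_l=H_l$ for all $l<i$.

We check that $G_0,\ldots,G_i$ is a chain of $(R',C')$. Let $1\le l\le i$. If $G_l$ is of type (a), then the movable vertex in its definition keeps its parent and remains movable. If $G_l$ is of type (b), then $e_l\in C'$. Moreover, $Z_{e_l}$ lies inside $H_i$, so by (ii) it contains no other arc of $C'$. Thus $Z_{e_l}$ is also the unique circuit in $(A_0-C')+e_l$.

Extend this chain to a complete chain of $(R',C')$, with signature $(r'_0,c'_0,\ldots)$. Then $r'_l=r_l$ and $c'_l=c_l$ for $l<i$. By (ii), we have $H'_i\subseteq H_i$, $r'_i\le r_i$ and $c'_i\le c_i$. By (iv), one of these two inequalities is strict. This contradicts the choice of the signature.
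\end{proof}

We apply Lemma \ref{improve} to two kinds of exchanges.

\begin{lemma}\label{move1}
Let $v$ be a movable vertex whose parent is in $H_j$, and let $zv\in A$ with $z\notin H_j$. Then $z$ is full.
\end{lemma}

\begin{proof}
Suppose not. Let $uv$ be the arc of $R$ entering $v$, and let $R'=R-uv+zv$. Since $U^R_{\{v\}}\subseteq H_j$ and $z\notin H_j$, the set $R'$ is a branching. As $uv\notin C$ and $v\in V^+$, the pair $(R',C)$ is admissible. If $i\le j$ is the level of $u$, then (i)--(iv) hold, contrary to Lemma \ref{improve}.
\end{proof}

In particular, if $G_i$ is not of type (b), then its only vertex is full.

\begin{lemma}\label{move2}
Let $G_j$ be of type (b), and let $f=zx$ be an arc of $Z_{e_j}$ with $z,x\notin H_{j-1}$. Then $z$ is full, or $x$ is pinned, or $z\in U^R_{\{x\}}$.
\end{lemma}

\begin{proof}
Suppose that none of the three holds. Let $w$ be the head of $e_j$. Since $w\in H_{j-1}$, we have $w\ne x$ and $f\ne e_j$. Let $C'=C-e_j+f$. Then $A_0-C'$ is a basis of $\mathcal M$, because $f\in Z_{e_j}$.

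Let $R'$ be obtained from $R$ by deleting the arc entering $x$ if there is one, adding $f$, and deleting $e_j$ if $w\notin V^+$. Since $z\notin U^R_{\{x\}}$, the set $R'$ is a branching. Since $x$ is not pinned, $C'\subseteq R'$. Property (A3) is preserved, so $(R',C')$ is admissible.

Let $i\le j-1$ be the level of $w$. The only arc that can belong to $R'-R$ or $C'-C$ is $f$. As $z$ is not full and $z,x\notin H_i$, we get (i) and (ii). Every arc of $R-R'$ or $C-C'$ enters $x$ or $w$. These vertices are not in $H_{i-1}$, and no arc of $R$ leaves $H_{i-1}$, so (iii) holds. Finally, (iv) holds because of $e_j$. This contradicts Lemma \ref{improve}.
\end{proof}

Since the chain is complete, $H$ has the following two properties.
\begin{enumerate}[(H1)]
\item If a movable vertex has its parent in $H$, then all $k+1$ arcs entering it lie inside $H$.
\item If $e\in C$ has its head in $H$, then $V(Z_e)\subseteq H$.
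\end{enumerate}

We can now prove the two theorems. Under the hypotheses of either of them we have $\gamma(D)<k+1$, so the above setup applies to any counterexample.

\begin{proof}[Proof of Theorem \ref{sparsecomp}]
Let $D$ be a counterexample. Since $\gamma_s(D)\le k$, the set $A_0$ is $k$-sparse. So $C=\emptyset$, and no $G_i$ is of type (b). Let $p$ be the number of vertices of $H$ that have no parent in $H$. These vertices belong to $G_0\cup\cdots\cup G_m$, so they are full. Their children are among the other $|H|-p$ vertices of $H$. Hence $|H|-p\ge dp$, that is, $|H|-p\ge\frac d{d+1}|H|$. All these $|H|-p$ vertices are movable, so (H1) yields
\[
i_A(H)\ge\frac{(k+1)d}{d+1}|H|=\Big(k+\frac{d-k}{d+1}\Big)|H|.
\]
This contradicts $\gamma(D)\le k+\frac{d-k}{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $D$ be a counterexample. Let {\boldmath$c$} be the number of pinned vertices in $H$, {\boldmath$s$} the number of full vertices in $H$, and {\boldmath$b$} the number of vertices in $H$ that are both pinned and full. By (H2), exactly $c$ arcs of $C$ lie inside $H$.

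\begin{claim}\label{few}
$s\le\frac1d|H|$ and $c\le\varepsilon|H|$.
\end{claim}

\begin{proof}
Every full vertex of $H$ has at least $d$ children, all in $H$. This gives the first bound.

Let $B=A_0-C$, and consider the $c$ arcs $e\in C$ inside $H$. By (S1) and (H2), each of the sets $V(Z_e)$ is $B$-tight, is contained in $H$, and lies in a single strongly connected component of $D$. Replace two intersecting sets of this family by their union for as long as possible. By (S2), we end with disjoint $B$-tight subsets $K_1,\ldots,K_q$ of $H$, each lying in a single component. Each of the $c$ arcs lies inside one of them. For every $l$, we have
\[
k(|K_l|-1)+i_C(K_l)=i_B(K_l)+i_C(K_l)\le(k+\varepsilon)(|K_l|-1).
\]
So $i_C(K_l)\le\varepsilon|K_l|$, and summing over $l$ gives the second bound.
\end{proof}

We distinguish three disjoint sets of vertices of $H$:
\begin{itemize}
\item {\boldmath$W_1$} consists of the movable vertices that are not initial;
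\item {\boldmath$W_2$} consists of the initial vertices that are neither full nor pinned;
\item {\boldmath$W_3$} consists of the initial vertices that are pinned but not full.
\end{itemize}
A vertex of $H$ that is not initial has a parent, so it is movable or pinned. Hence every vertex of $H-(W_1\cup W_2)$ is pinned or full, and
\begin{equation}\label{sizes}
|W_1|+|W_2|\ge|H|-c-s+b.
\end{equation}
If $v\in W_2\cup W_3$ has level $j$, then $v\in G_j$ and $v$ is not full. So $G_j$ is of type (b) and $v\in V(Z_{e_j})$.

We now assign arcs inside $H$ to these vertices.
\begin{itemize}
\item A vertex of $W_1$ receives the $k+1$ arcs entering it. They lie inside $H$ by (H1).
\item A vertex of $W_2$ of level $j$ receives all arcs of $Z_{e_j}$ incident to it. By (S1), there are at least $k+1$ of them.
\item A vertex $v\in W_3$ of level $j$ receives one arc of $Z_{e_j}$ leaving it.
\end{itemize}
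The arc in the last rule exists for the following reason. The only arc of $C$ in $Z_{e_j}$ is $e_j$, and its head is in $H_{j-1}$. So the arc of $C$ entering $v$ is not in $Z_{e_j}$, and at most $k$ arcs of $Z_{e_j}$ enter $v$. By (S1), some arc of $Z_{e_j}$ leaves $v$.

\begin{claim}\label{once}
No arc is assigned to both of its ends.
\end{claim}

\begin{proof}
Suppose that $f=zx$ is. Then $z\in W_2\cup W_3$ and $x\in W_1\cup W_2$. In particular, $z$ is not full and $x$ is not pinned. Let $j$ be the level of $z$. Then $f\in Z_{e_j}$, so the level $l$ of $x$ is at most $j$.

First suppose that $l=j$. Since $z$ is initial and $U^R_{\{x\}}\subseteq H_j$, we have $z\notin U^R_{\{x\}}$. This contradicts Lemma \ref{move2}.

Now suppose that $l<j$. If $x\in W_2$, then $f\in Z_{e_l}$, and so $z\in H_l$, which is impossible. Hence $x\in W_1$. So $x$ is movable and has its parent in $H_{j-1}$, while $z\notin H_{j-1}$. This contradicts Lemma \ref{move1}.
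\end{proof}

\begin{claim}\label{inC}
At most $|W_3|+b$ arcs of $C$ are assigned.
\end{claim}

\begin{proof}
No arc of $C$ enters a vertex of $W_1\cup W_2$. So an assigned arc $zw\in C$ is assigned to its tail $z$, and it equals $e_j$, where $j$ is the level of $z$. Its head $w$ lies in $H_{j-1}$, so the level of $w$ is smaller than the level of its parent $z$. Thus $w$ is initial and pinned. Therefore $w$ is in $W_3$, or it is both pinned and full. As distinct arcs of $C$ have distinct heads, the claim follows.
\end{proof}

By Claim \ref{once}, at least $(k+1)(|W_1|+|W_2|)+|W_3|$ distinct arcs inside $H$ are assigned. By Claim \ref{inC}, at least $c-|W_3|-b$ further arcs lie inside $H$. Using \eqref{sizes}, Claim \ref{few} and \eqref{cond}, in this order, we obtain
\begin{align*}
i_A(H)&\ge(k+1)(|W_1|+|W_2|)+c-b\\
&\ge(k+1)|H|-kc-(k+1)s\\
&\ge\Big(k+1-k\varepsilon-\frac{k+1}{d}\Big)|H|\\
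&\ge(k+\beta)|H|.
\end{align*}
This contradicts $\gamma(D)\le k+\beta$ and finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{weak}}

\begin{proof}[Proof of Theorem \ref{weak}]
Apply Theorem \ref{ndt} with $d=1$ to the underlying graph of $D$. We obtain a set {\boldmath$M$} of pairwise vertex-disjoint arcs such that $A-M$ is $k$-sparse. By Theorem \ref{sparsecomp} with $d=k$, the digraph $D-M$ has a $(k,k)$-decomposition. Its last branching enters every vertex of in-degree $k+1$ in $D-M$. Let {\boldmath$R$} be the set of its arcs that enter such vertices.

As $\Delta^-(A)\le k+1$, no vertex is entered by both $M$ and $R$. So $M\cup R$ is a pseudo-branching, and $\Delta^+(M\cup R)\le k+1$. It enters every vertex of in-degree $k+1$ in $D$. Hence $A-(M\cup R)$ is a $k$-sparse set of maximum in-degree at most $k$. By Theorem \ref{frank}, it can be partitioned into $k$ branchings.
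\end{proof}

\section{Remaining cases}\label{rem}

Theorem \ref{gysmall} and Corollary \ref{false} decide Conjecture \ref{conj} for all pairs $(k,d)$ except those with $d=k+1$ and the pair $(1,3)$. We do not decide these. For $d=k+1$, Theorem \ref{weak} gives the conjectured out-degree if the last class may contain directed cycles, and Theorem \ref{positive} gives a branching of maximum out-degree at most $(k+1)(k+2)$.

We also do not know whether the out-degree can be bounded when the fractional arboricity equals $k+\frac1{k+1}$ exactly. The pair $(1,3)$ lies on this boundary.

\end{document}
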